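\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{A short proof of the torsion bound for abelian varieties of CM type}
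\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\hrulefill

\medskip

\noindent\textbf{Abstract:} Ratazzi expressed the exponent governing the growth of the torsion of a CM abelian variety over finite extensions in terms of the weights of its Mumford--Tate torus. We deduce his theorem directly from the main theorem of complex multiplication. The only estimate needed concerns monomials in the conjugates of an $\ell$-adic unit, and follows from expansions in base $\ell$ and one determinant. The same argument allows repeated factors and gives the Hindry--Ratazzi formula in the CM case.

\medskip

\noindent\hrulefill

\medskip

\noindent\textbf{R\'esum\'e :} Ratazzi a exprim\'e l'exposant de croissance de la torsion d'une vari\'et\'e ab\'elienne CM \`a l'aide des poids de son tore de Mumford--Tate. Nous d\'eduisons ce r\'esultat du th\'eor\`eme principal de la multiplication complexe, au moyen de l'\'ecriture en base $\ell$ et d'un d\'eterminant. Le m\^eme argument autorise les facteurs multiples et fournit la formule de Hindry--Ratazzi dans le cas CM.

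\medskip

\noindent\hrulefill

\medskip

\noindent\textit{Classification:} 11G10, 11G15, 14K22

\section{Introduction and results}

Let $A$ be an abelian variety of dimension $g\geq1$ over a number field $K\subset\C$. The group $A(F)_{\tors}$ is finite for every finite extension $F/K$, and one would like to know how fast its order can grow with the degree. This growth is measured by
\[
\gamma(A)=\inf\bigl\{x>0 : |A(F)_{\tors}|\ll[F:K]^x\text{ for all finite }F/K\bigr\}.
\]
Constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $A/K$ and on any parameter written as a subscript. The basic general bound is in \cite{Mas}.

\begin{theo}[Masser]
Every abelian variety of dimension $g$ satisfies $\gamma(A)\leq g$.
\end{theo}

The exact value involves the Mumford--Tate group. Put $V=H^1(A(\C),\Q)$, and let $\mu$ be the cocharacter of $\GL(V_\C)$ with weight $1$ on $V^{1,0}$ and weight $0$ on $V^{0,1}$. The \emph{Mumford--Tate group} $\MT(A)$ is the intersection of the algebraic $\Q$-subgroups of $\GL_V$ whose complex points contain the image of $\mu$.

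From now on $A$ is \emph{of CM type}: it is isogenous over $\overline K$ to a product $A_1\times\dots\times A_s$ of simple varieties, with $E_i=\End(A_i)\otimes\Q$ a field of degree $2\dim A_i$. It is \emph{without square factor} if no two $A_i$ are isogenous. The group $\T=\MT(A)$ is a torus. We denote its character group by $X^*(\T)$, and the family of its $2g$ weights on $V_\C$ by $(\chi_\tau)_{\tau\in I}$.

Ribet \cite{Rib} showed that $[K(A[m]):K]=m^{\dim\T+o(1)}$ as $m\to\infty$, and Lombardo \cite{Lom} gave explicit estimates of this kind. To find $\gamma(A)$ one must also handle torsion subgroups that are not of the form $A[m]$. Two invariants appear in the answer.

\begin{defi}
For a subspace $W$ of $X^*(\T)\otimes\Q$, let $n(W)$ be the number of $\tau\in I$ with $\chi_\tau\in W$. For $J\subset\{1,\dots,s\}$, let $A_J=\prod_{i\in J}A_i$. Set
\[
\alpha(A)=\max_{W\neq0}\frac{n(W)}{\dim W},
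\qquad
\beta(A)=\max_{J\neq\emptyset}\frac{2\dim A_J}{\dim\MT(A_J)}.
\]
\end{defi}

The purpose of this article is to give a short proof of the following statement.

\begin{theo}\label{main}
For every abelian variety $A/K$ of CM type,
\[
\gamma(A)=\alpha(A)=\beta(A).
\]
In particular $\gamma(A)=2g/\dim\MT(A)$ when $A$ is a power of a geometrically simple CM variety.
\end{theo}

For $A$ without square factor, the equality $\gamma(A)=\alpha(A)$ is the main theorem of Ratazzi \cite{Rat}, obtained along lines suggested by Serre. That proof uses a uniform bound for the index of the $\ell$-adic Galois image in $\T(\Z_\ell)$. It determines the Galois-stable finite subgroups of $A[\ell^\infty]$ up to bounded index, with a compactness argument at small primes. It then runs an induction along a chain of subtori, applying Ribet's point counts at each step.

The equality $\gamma(A)=\beta(A)$ was raised as a question for arbitrary abelian varieties in \cite{Rat} and by Hindry and Ratazzi \cite{HR}. Le Fourn, Lombardo and Zywina \cite{LLZ} proved it whenever the Mumford--Tate conjecture holds for $A$, hence in the CM case. Their argument is much more general than ours. It relies on integral models of the monodromy groups, a uniform index theorem and Serre's independence theorem, and it treats large and small primes separately.

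So the equalities are known, and our contribution is the proof. It takes from the theory of Galois representations only the main theorem of complex multiplication, and it uses no result of \cite{Rat}, \cite{Rib} or \cite{LLZ}. Two choices make it short. First, we regard $A(F)_{\tors}$ as a module over the endomorphism ring rather than over the Galois group. After an isogeny it is then exactly the kernel of an ideal. Second, we count in the unit group $(\OO_K\otimes\Z_\ell)^\times$ rather than in $\T$. The resulting estimate, Proposition~\ref{local}, applies to every prime and every independent family of weights, Galois stable or not. Thus there are no subtori to construct, and one basis of weights serves for all primes at once.

\medskip

\noindent\textbf{Plan of the article:} Section~\ref{review} recalls the classical theory, from which $\beta(A)\leq\alpha(A)$ is immediate. Section~\ref{lower} proves $\alpha(A)\leq\gamma(A)$. Section~\ref{reduction} reduces $\gamma(A)\leq\beta(A)$ to Proposition~\ref{local}, which is proved in Section~\ref{ladic}.

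\medskip

\noindent\textbf{Credits:} The subgroups used in Section~\ref{lower} are those of \cite[\S5]{Rat}. The choice of a basis by decreasing weights in Section~\ref{reduction}, and the summation that follows it, are adapted from \cite[\S7]{Rat}. Kernels of ideals go back to Shimura and Taniyama \cite{ShT}. Estimating degrees through the reflex norm on id\`ele units is Ribet's method \cite{Rib}; see \cite{Sil,GR} for related uses of class field theory in bounding the order of a CM torsion point. Splitting an index into a part modulo $\ell$ and a linear part is standard (compare \cite{LLZ}), and the characters in \S\ref{tame} are the fundamental characters of Serre \cite[\S1]{Ser}.

\section{Review of the Mumford--Tate group and of complex multiplication}\label{review}

\subsection{Notation}

The number $\gamma(A)$ is unchanged by a finite extension $K'/K$, because $A(F)\subset A(FK')$ and $[FK':K']\leq[F:K]$. It is unchanged by a $K$-isogeny, which alters $|A(F)_{\tors}|$ by a bounded factor. The numbers $\alpha(A)$ and $\beta(A)$ depend only on the isogeny class of $A_\C$. A simple CM variety is isogenous to one whose endomorphism ring is the maximal order. We may therefore assume that
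\[
A=A_1\times\dots\times A_s,\qquad \End_K(A_i)=\OO_{E_i},
\]
and that $K$ is Galois over $\Q$ and contains all conjugates of the $E_i$. Put
\[
\Gamma=\Gal(K/\Q),\qquad D=[K:\Q],\qquad E=\prod_iE_i,\qquad \OO_E=\prod_i\OO_{E_i}.
\]
We take for $I$ the set of ring homomorphisms $E\to K$. It is the disjoint union of the sets $I_i=\Hom(E_i,K)$, and we write $I_J=\bigcup_{i\in J}I_i$.

\subsection{The weights of the Mumford--Tate group}

The $E$-module $V$ is free of rank one, so $V_\C$ is a sum of eigenlines $V_\tau$, $\tau\in I$, defined over $K$ and permuted by $\Gamma$. The \emph{CM type} is the subset $\Phi\subset I$ with $V^{1,0}=\bigoplus_{\tau\in\Phi}V_\tau$. For $\sigma\in\Gamma$, the conjugate cocharacter $\sigma\mu$ acts on $V_\tau$ with weight
\[
a_\tau(\sigma)=\begin{cases}1&\text{if }\tau\in\sigma\Phi,\\0&\text{otherwise.}\end{cases}
\]
By the definition of $\T$, the images of the $\sigma\mu$ generate $\T$. Hence $\T$ acts on $V_\tau$ by a character, which is $\chi_\tau$, and a character of $\T$ is trivial if and only if it is trivial on every $\sigma\mu$. It follows that \emph{the $\chi_\tau$ and the vectors $a_\tau\in\{0,1\}^\Gamma$ satisfy the same linear relations over $\Q$}. For $S\subset I$, let $\rk S$ be the common rank of $(\chi_\tau)_{\tau\in S}$ and $(a_\tau)_{\tau\in S}$.

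Since $\T$ acts faithfully on $V$, its dimension is $\rk I$. Applying this to $A_J$ gives $\dim\MT(A_J)=\rk I_J$. Therefore
\begin{equation}\label{beta}
\beta(A)=\max_{J\neq\emptyset}\frac{|I_J|}{\rk I_J}\leq\alpha(A),
\end{equation}
where the inequality comes from taking for $W$ the span of $(\chi_\tau)_{\tau\in I_J}$.

\subsection{Torsion points and their fields of definition}

In what follows $\fa=\fa_1\times\dots\times\fa_s$ denotes an ideal of $\OO_E$ of finite index $\Nm\fa$, and $A[\fa]$ is the subgroup of $A(\overline K)$ killed by $\fa$.

\begin{lemma}\label{ideal}
The $\OO_E$-module $A[\fa]$ is isomorphic to $\OO_E/\fa$. For every finite extension $F/K$ there is an $\fa$ with $A(F)_{\tors}=A[\fa]$.
\end{lemma}

\begin{proof}
Working on each factor, we may suppose that $E$ is a field. Complex uniformisation identifies $A(\overline K)_{\tors}$ with $E/\fc$ for a fractional ideal $\fc$. As $\OO_E$ is a Dedekind domain, the finite submodules of $E/\fc$ are the modules $\fa^{-1}\fc/\fc=A[\fa]\simeq\OO_E/\fa$. The finite group $A(F)_{\tors}$ is a submodule because the endomorphisms are defined over $K$.
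\end{proof}

For a prime $\ell$, let $R_\ell=\OO_K\otimes\Z_\ell$, with $\Gamma$ acting on the first factor. Let $U=\prod_\ell R_\ell^\times$. For $u$ in $R_\ell^\times$ or in $U$, and $b\in\Z^\Gamma$, write
\[
u^b=\prod_{\sigma\in\Gamma}\sigma(u)^{b(\sigma)}.
\]
The \emph{reflex norm} from $K$ to $E$ induces homomorphisms $\psi:R_\ell^\times\to(\OO_E\otimes\Z_\ell)^\times$, characterised by
\begin{equation}\label{reflex}
\tau(\psi(u))=u^{a_\tau}\qquad(\tau\in I).
\end{equation}
We also write $\psi$ for their product, defined on $U$. We use the main theorem of complex multiplication in the following form.

\begin{theo}[Shimura--Taniyama]\label{cm}
The extension $K(A(\overline K)_{\tors})/K$ is abelian. There is an open subgroup $U_0\subset U$ such that the Artin symbol of every $u\in U_0$ acts on $A(\overline K)_{\tors}$ as multiplication by $\psi(u)^{-1}$.
\end{theo}

This is \cite[\S7, Theorems 10 and 11]{ST} applied to each $A_i$, with $U_0$ the common kernel in $U$ of the homomorphisms called $\varepsilon$ there. These theorems and the formula for $\psi$ are also stated in \cite[\S3]{Yu}.

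\begin{cor}\label{degree}
Let $G(\fa)$ be the image of $\psi(U)$ in $(\OO_E/\fa)^\times$. Then $[K(A[\fa]):K]\asymp|G(\fa)|$.
\end{cor}

\begin{proof}
By Lemma~\ref{ideal}, $\Gal(K(A[\fa])/K)$ is a subgroup of $(\OO_E/\fa)^\times$. The group $U_0$ has finite index in $U$. By the finiteness of the class number, its image in $\Gal(K^{\mathrm{ab}}/K)$ has finite index too. So $\Gal(K(A[\fa])/K)$ and $G(\fa)$ both contain the image of $\psi(U_0)$ with index bounded independently of $\fa$.
\end{proof}

\section{Theorem \ref{main}: the inequality $\alpha(A)\leq\gamma(A)$}\label{lower}

Choose $W$ attaining $\alpha(A)$ and let $S=\{\tau\in I:\chi_\tau\in W\}$. Let $\ell$ be a prime that splits completely in $K$, and $\lambda$ a prime of $K$ above it. Reducing the maps $\sigma\in\Gamma$ and $\tau\in I$ modulo $\lambda$ gives isomorphisms
\[
\OO_K/\ell\OO_K\simeq\F_\ell^{\,\Gamma},\qquad \OO_E/\ell\OO_E\simeq\F_\ell^{\,I}.
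\]
Let $\fa$ be the kernel of the projection $\OO_E\to\F_\ell^{\,S}$. By \eqref{reflex}, the choice of a generator of $\F_\ell^\times$ identifies $G(\fa)$ with the image of
\[
\Z^\Gamma\longrightarrow\Z^S\longrightarrow(\Z/(\ell-1)\Z)^S,
\]
where the matrix of the first map has rows $a_\tau$, $\tau\in S$. The image of the first map is free of rank $\rk S\leq\dim W$, so $|G(\fa)|\leq\ell^{\dim W}$. For $F=K(A[\fa])$ we obtain
\[
[F:K]\ll\ell^{\dim W}\qquad\text{and}\qquad|A(F)_{\tors}|\geq\Nm\fa=\ell^{n(W)}.
\]
There are infinitely many such $\ell$, so $\gamma(A)\geq n(W)/\dim W=\alpha(A)$.\qed

\section{Theorem \ref{main}: reduction to an $\ell$-adic estimate}\label{reduction}

It remains to show that $\gamma(A)\leq\beta(A)$. Let $v_\ell$ be the valuation of $\overline{\Q}_\ell$ with $v_\ell(\ell)=1$. An embedding $\iota:K\to\overline{\Q}_\ell$ extends to a homomorphism of $\Z_\ell$-algebras $R_\ell\to\overline{\Q}_\ell$, again written $\iota$. The following statement concerns only the Galois number field $K$.

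\begin{prop}\label{local}
There is a constant $c>0$, depending only on $K$, with the following property. Let $\ell$ be a prime and $\iota:K\to\overline{\Q}_\ell$ an embedding. Let $a_1,\dots,a_k\in\{0,1\}^\Gamma$ be linearly independent over $\Q$, and let $r_1,\dots,r_k\geq0$ be real numbers. Then the open subgroup
\[
H=\bigl\{u\in R_\ell^\times : v_\ell\bigl(\iota(u^{a_j})-1\bigr)\geq r_j\text{ for }1\leq j\leq k\bigr\}
\]
satisfies $[R_\ell^\times:H]\geq c\,\ell^{\,r_1+\dots+r_k}$.
\end{prop}

We first deduce the theorem from it. Let $F/K$ be finite, and write $A(F)_{\tors}=A[\fa]$ by Lemma~\ref{ideal}. For $\tau\in I_i$ put
\[
\fb_\tau=\tau(\fa_i)\OO_K,\qquad w_\tau=\frac{\log\Nm\fb_\tau}{D}=\frac{\log\Nm\fa_i}{[E_i:\Q]}\geq0.
\]
The function $w$ is constant on each $I_i$, and $\sum_{\tau\in I}w_\tau=\log\Nm\fa$.

\medskip

\noindent\emph{Choice of a basis.} Run through $I$ in order of decreasing $w_\tau$, breaking ties arbitrarily, and keep $\tau$ when $a_\tau$ is not in the span of the earlier vectors. Call $B$ the set of elements kept. The family $(a_\tau)_{\tau\in B}$ is independent. For $t\geq0$, the set $S_t=\{\tau:w_\tau>t\}$ is an initial segment of our ordering, so $\rk S_t=|B\cap S_t|$. It is also empty or of the form $I_J$, so \eqref{beta} gives $|S_t|\leq\beta(A)\,|B\cap S_t|$. Integrating over $t\geq0$ yields
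\[
\sum_{\tau\in I}w_\tau\leq\beta(A)\sum_{\tau\in B}w_\tau.
\]
With $\fb=\prod_{\tau\in B}\fb_\tau$ and $m=\Nm\fb$, this says that
\begin{equation}\label{size}
|A(F)_{\tors}|=\Nm\fa\leq m^{\beta(A)/D}.
\end{equation}

\noindent\emph{Degree of the field of definition.} By the Chinese remainder theorem, $G(\fa)$ is the direct product of the images $G_\ell(\fa)$ of the groups $R_\ell^\times$. Fix $\ell\mid m$, and write $v_\ell(\iota\fb)$ for the minimum of $v_\ell$ on $\iota(\fb)$. The sum of these numbers over the $D$ embeddings $\iota$ is $v_\ell(m)$. So for some $\iota$ we have
\[
\sum_{\tau\in B}v_\ell(\iota\fb_\tau)=v_\ell(\iota\fb)\geq v_\ell(m)/D.
\]
If $u$ is in the kernel of $R_\ell^\times\to G_\ell(\fa)$, then $u^{a_\tau}-1\in\fb_\tau R_\ell$ for all $\tau$, by \eqref{reflex}. This kernel therefore lies in the group $H$ attached to $\iota$, the vectors $a_\tau$ and the numbers $r_\tau=v_\ell(\iota\fb_\tau)$, for $\tau\in B$. Proposition~\ref{local} gives $|G_\ell(\fa)|\geq c\,\ell^{v_\ell(m)/D}$.

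Let $0<\varepsilon<1$. All but finitely many primes satisfy $c\geq\ell^{-\varepsilon/D}$. Hence, by Corollary~\ref{degree},
\[
[F:K]\geq[K(A[\fa]):K]\gg\prod_{\ell\mid m}\bigl(c\,\ell^{v_\ell(m)/D}\bigr)\gg_\varepsilon m^{(1-\varepsilon)/D}.
\]
Together with \eqref{size} this gives $|A(F)_{\tors}|\ll_\varepsilon[F:K]^{\beta(A)/(1-\varepsilon)}$. Thus $\gamma(A)\leq\beta(A)$.\qed

\section{Theorem \ref{main}: the $\ell$-adic estimate}\label{ladic}

We prove Proposition~\ref{local}. In this section the implied constants depend only on $K$; note that $k\leq D$. A condition with $r_j=0$ is vacuous, so we may assume that $k\geq1$ and that all $r_j$ are positive. Write $R=R_\ell$, $v=v_\ell$ and $P=1+\ell R$. We have
\[
[R^\times:H]=[R^\times:HP]\,[P:H\cap P],
\]
so it suffices to prove the two inequalities
\begin{equation}\label{two}
[R^\times:HP]\gg\ell^{\,k},\qquad [P:H\cap P]\gg\ell^{\,r_1+\dots+r_k-k}.
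\end{equation}

\subsection{The first index: counting characters}\label{tame}

The first inequality is trivial for the finitely many primes that ramify in $K$, so let $\ell$ be unramified. For $b\in\Z^\Gamma$, let $\theta_b:(R/\ell R)^\times\to\overline{\F}_\ell^{\,\times}$ be the reduction of $u\mapsto\iota(u^b)$. We claim that the characters $\theta_b$ with $0\leq b(\sigma)<\ell-1$ for all $\sigma$ are pairwise distinct.

Indeed, $R/\ell R$ is a product of finite fields, and the reductions of the maps $\iota\sigma$ are the $D$ distinct ring homomorphisms $R/\ell R\to\overline{\F}_\ell$. Consider a factor with $\ell^f$ elements. The homomorphisms passing through it are $\phi,\phi^\ell,\dots,\phi^{\ell^{f-1}}$, where $\phi$ has order $\ell^f-1$ as a character of its multiplicative group. On that group $\theta_b=\phi^e$, where the digits of $e$ in base $\ell$ are the $f$ corresponding coordinates of $b$. Since $0\leq e<\ell^f-1$, the character determines $e$, and hence these coordinates. This proves the claim.

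Now take $b=m_1a_1+\dots+m_ka_k$ with integers $0\leq m_j<(\ell-1)/k$. These vectors are distinct because the $a_j$ are independent, and their coordinates lie in the range above. Each such $\theta_b$ is trivial on the image of $H$, because all $r_j$ are positive. A finite abelian group has at most as many characters as elements, so
\[
[R^\times:HP]\geq\Bigl(\frac{\ell-1}{k}\Bigr)^k\gg\ell^{\,k}.
\]

\subsection{The second index: a determinant}

Here $\ell$ is any prime. The map $x\mapsto\exp(2\ell x)$ is a continuous homomorphism from $R$ to $P$. The inverse image $M$ of $H$ is an open subgroup of $R$, hence a free $\Z_\ell$-module of rank $D$, and
\[
[P:H\cap P]\geq[R:M].
\]
Complete $a_1,\dots,a_k$ to a basis $a_1,\dots,a_D$ of $\Q^\Gamma$ using standard basis vectors, and define
\[
L_j(x)=\sum_{\sigma\in\Gamma}a_j(\sigma)\,\iota\sigma(x)\qquad(x\in R,\ 1\leq j\leq D).
\]
Then $v(L_j(x))\geq0$ and $\iota\bigl(\exp(2\ell x)^{a_j}\bigr)=\exp(2\ell L_j(x))$. Since $v(\exp(z)-1)=v(z)$ whenever $v(z)\geq v(2\ell)$, the definition of $H$ gives
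\[
v(L_j(x))\geq r_j-v(2\ell)\qquad(x\in M,\ 1\leq j\leq k).
\]
For a basis $x_1,\dots,x_D$ of $M$, consider the identity
\[
\det\bigl(L_j(x_i)\bigr)=\det\bigl(a_j(\sigma)\bigr)\cdot\det\bigl(\iota\sigma(x_i)\bigr).
\]
The first factor on the right is a nonzero integer $\delta$ with $|\delta|\leq D!$. The square of the second is the discriminant of $M$, which equals $\Delta\,[R:M]^2$ up to a unit, where $\Delta$ is the discriminant of $K$. Bounding the valuation of the left side row by row, we get
\[
r_1+\dots+r_k-k\,v(2\ell)\leq v(\delta)+\tfrac12v(\Delta)+v([R:M]).
\]
Every nonzero integer $y$ satisfies $\ell^{v(y)}\leq|y|$, so
\[
[R:M]\geq\frac{\ell^{\,r_1+\dots+r_k}}{(2\ell)^k\,D!\,|\Delta|^{1/2}}\gg\ell^{\,r_1+\dots+r_k-k}.
\]
This proves the second inequality of \eqref{two}, and with it Proposition~\ref{local} and Theorem~\ref{main}.\qed

\end{document}
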